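\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue!50!black,citecolor=red!70!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\flow}{flow}
\DeclareMathOperator{\width}{width}
\newcommand{\dmax}{d_{\max}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\setlist[enumerate]{nosep,topsep=0.2em,label=(\roman*)}

\title{A Short Proof for Single-Source Unsplittable Flows\\ in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traub, Vargas Koch, and Zenklusen proved that a single-source flow in an acyclic planar graph can be made unsplittable while changing the flow on each arc by at most the maximum demand, and by at most twice this amount if the cost must not increase. We give a short, self-contained proof of both statements.

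We measure the rounding error by a potential on the faces. A bound on this potential survives the splitting off of two neighboring arcs, which reduces the problem to graphs in which every arc leaves the source. There, the terminals can be handled one at a time. A threshold rule gives the first statement. A sorting rule gives the second, and improves its running time to $O(|V|^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A network flow may spread the demand of a terminal over many paths. When each demand has to travel along one path, even deciding feasibility is NP-hard, and it is natural to ask how closely a given flow can be imitated. For a common source, this question belongs to the \emph{single-source unsplittable flow} (SSUF) problem of Kleinberg~\cite{Kle96}.

\begin{definition}[SSUF and PSSUF instances]
An \emph{SSUF instance} $(G,s,T,d,x)$ consists of a directed graph $G=(V,A)$, a source $s\in V$, a nonempty set $T\subseteq V\setminus\{s\}$ of terminals with demands $d\in\mathbb{Q}_{>0}^T$,\footnote{A terminal of demand zero affects neither flow values nor costs, so any path serves it.} and a flow $x\in\mathbb{Q}_{\ge0}^A$ with
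\[
x(\delta^-(v))-x(\delta^+(v))=
\begin{cases}
d_v&\text{if }v\in T,\\
0&\text{if }v\in V\setminus(T\cup\{s\}).
\end{cases}
\]
Here $\delta^-(v)$ and $\delta^+(v)$ are the arcs entering and leaving $v$. It is a \emph{PSSUF instance} if $G$ is planar and acyclic.
\end{definition}

An \emph{unsplittable flow} is a family $\cP=\{P^t\}_{t\in T}$, where $P^t$ is an $s$-$t$ path. We write $\flow_\cP\coloneqq\sum_{t\in T}d_t\chi^{P^t}$, with $\chi$ denoting incidence vectors, and $\dmax\coloneqq\max_{t\in T}d_t$.

Dinitz, Garg, and Goemans~\cite{DGG99} showed that one can always achieve $\flow_\cP(a)\le x(a)+\dmax$ on all arcs. Two strengthenings were proposed. Goemans conjectured that one can also keep the cost from increasing. Morell and Skutella~\cite{MS22} conjectured that, in acyclic graphs, one can also achieve $\flow_\cP(a)\ge x(a)-\dmax$. Both conjectures were refuted in 2026, the first by Rybin~\cite{Ryb26} and the second by B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT26}.

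For planar graphs, however, Traub, Vargas Koch, and Zenklusen~\cite{TVZ24} had proved the second conjecture, as well as the first one with $2\dmax$ in place of $\dmax$. The purpose of this note is to show that these two results have a short proof.

\subsection{Our results}

We reprove the two theorems of~\cite{TVZ24}, including their running times.

\begin{theorem}\label{thm:main}
For every PSSUF instance, one can find in time $O(|V|^2)$ an unsplittable flow $\cP$ with
\[
|\flow_\cP(a)-x(a)|\le\dmax\qquad\forall a\in A.
\]
\end{theorem}

\begin{theorem}\label{thm:cost}
For every PSSUF instance and all costs $c\in\mathbb{Q}^A$, one can find in time $O(|V|^2)$ an unsplittable flow $\cP$ with
\begin{enumerate}
\item $|\flow_\cP(a)-x(a)|\le2\dmax$ for all $a\in A$, and
\item $c^\top\flow_\cP\le c^\top x$.
\end{enumerate}
\end{theorem}

The time bound for Theorem~\ref{thm:cost} in~\cite{TVZ24} is $O(\langle\mathrm{input}\rangle\cdot|V|)$, where $\langle\mathrm{input}\rangle$ is the input size. Ours does not depend on the lengths of the numbers. As in~\cite{TVZ24}, arithmetic operations take unit time, and the time bounds assume $|A|=O(|V|)$. This holds whenever the input has no parallel arcs; otherwise, read $|V|+|A|$ for $|V|$.

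\subsection{Connections to the earlier proof}

We keep the plan of~\cite{TVZ24}: decompose $x$ into paths, order them around the source, and select one path per terminal so that all prefixes of this order have small discrepancy. Three further ideas come from that paper. These are the pairing of neighboring incoming and outgoing arcs, the fact that the paths of different terminals do not interleave, and the greedy rule with threshold $\dmax/2$. The prefix bounds $\dmax/2$ without costs and $\dmax$ with costs are also theirs. We replace the two laborious parts.

The first is the passage from prefixes to arcs. In~\cite{TVZ24}, one embeds a graph with a copy of each arc for each path using it, and verifies that the paths do not cross. A three-coloring argument then shows that the paths through an arc form a circular interval, up to adding or removing all paths of some terminals. We never define crossings or ask which paths use an arc. Instead, we carry one inequality through a local operation that involves a single triangle (Lemma~\ref{lem:split}).

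The second is the treatment of costs. In~\cite{TVZ24}, the fractional solution is approximated by a dyadic one and rounded bit by bit, following~\cite{LSV86}, after which the approximation error is removed. Later, Swamy, Traub, Vargas Koch, and Zenklusen~\cite{STVZ26} found a short general argument that adds a cost guarantee by solving a linear program, at the price of doubling the error. It derives Theorem~\ref{thm:cost}, with a polynomial running time, from Theorem~\ref{thm:main}. We need neither tool, because the induction for Theorem~\ref{thm:main} also works with a random choice in place of the greedy one (Section~\ref{sec:with-costs}).

\subsection{Further related work}

Our tools are classical. Face potentials for planar flows appear in the work of Hassin~\cite{Has81} and of Khuller, Naor, and Klein~\cite{KNK93}. Splitting off is familiar from edge connectivity~\cite{Mad78}. Our random choice is an instance of the usual quantile coupling of two distributions.

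Skutella~\cite{Sku02} proved Goemans' conjecture for demands that divide one another. For series-parallel digraphs, Majthoub Almoghrabi, Skutella, and Warode~\cite{MSW25} write the given flow as a convex combination of unsplittable flows with error less than $\dmax$. The journal version~\cite{TVZ26} of~\cite{TVZ24} also treats graphs of bounded genus, and the recent preprint~\cite{Pre26} studies the cost problem in general digraphs. We have not had access to the full text of these last two works and do not use them. Our comparisons refer to the arXiv version of~\cite{TVZ24}.

\subsection{Organization of the paper}

Section~\ref{sec:overview} states the ingredients and derives Theorems~\ref{thm:main} and~\ref{thm:cost} from them. Section~\ref{sec:split} proves the reduction to stars, and Section~\ref{sec:stars} solves the problem on stars, first without and then with costs. Section~\ref{sec:conclusions} contains some closing remarks.

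\section{Overview}\label{sec:overview}

We fix a drawing of $G$ in the plane. The algorithms use only the cyclic order of the arcs at each vertex, which can be found in linear time~\cite{HT74,CNAO85}. The graphs we construct may have parallel arcs and isolated vertices.

\subsection{Measuring the error on faces}

The error $x-\flow_\cP$ is a \emph{circulation}, that is, a vector $g\in\mathbb{R}^A$, with entries of any sign, such that $g(\delta^+(v))=g(\delta^-(v))$ for all $v\in V$. A \emph{potential} of $g$ is a real function $\pi$ on the faces with
\[
g(a)=\pi(\text{face to the left of }a)-\pi(\text{face to the right of }a)\qquad\forall a\in A.
\]
Every circulation has a potential. Indeed, circulations are spanned by the unit flows around the cycles of the underlying undirected graph, and for a counterclockwise cycle, the indicator function of its interior is a potential. The potential is unique up to an additive constant because the dual graph is connected.

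\begin{definition}[Width]
The \emph{width} of a circulation $g$ with potential $\pi$ is $\width(g)\coloneqq\max\pi-\min\pi$.
\end{definition}

Clearly $|g(a)|\le\width(g)$ for every arc $a$. Moreover, deleting an arc $a$ with $g(a)=0$ does not change the width, since the potential has the same value on both sides of $a$.

\subsection{Reducing to a star}

\begin{definition}[Star instance]
A \emph{star instance} is a PSSUF instance, drawn in the plane, in which every arc goes from $s$ to a terminal and carries positive flow.
\end{definition}

In Section~\ref{sec:split} we prove that every instance can be turned into a star whose arcs stand for paths of $G$, in such a way that errors do not get wider when they are transferred back to $G$.

\begin{theorem}\label{thm:star}
Given a PSSUF instance $(G,s,T,d,x)$, one can find in time $O(|V|^2)$ a star instance $(H=(V,E),s,T,d,y)$ with $|E|\le|A|$, and an $s$-$t$ path $Q_e$ in $G$ for each arc $e=(s,t)\in E$, such that the linear map $\Lambda g\coloneqq\sum_{e\in E}g(e)\chi^{Q_e}$ satisfies
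\begin{enumerate}
\item $\Lambda y=x$, and
\item $\width(\Lambda g)\le\width(g)$ for every circulation $g$ in $H$.
\end{enumerate}
\end{theorem}

\subsection{Prefix discrepancy on stars}

Consider a star instance with flow $y$, and number its arcs $e_1,\dots,e_m$ counterclockwise around $s$. A \emph{selection} chooses one incoming arc for each terminal. We identify it with the flow $z$ that sends $d_t$ along the arc chosen for $t$. Its \emph{prefix discrepancies} are
\[
D_j\coloneqq\sum_{i=1}^j\bigl(y(e_i)-z(e_i)\bigr)\qquad(0\le j\le m).
\]

\begin{observation}\label{obs:prefix}
$\width(y-z)=\max_jD_j-\min_jD_j$.
\end{observation}
\begin{proof}
Walk counterclockwise along a small circle around $s$. Each arc is crossed from right to left, so up to an additive constant, the potential takes the values $D_0,\dots,D_m$. The walk sees both sides of every arc and hence visits every face.
\end{proof}

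The following two statements are proved in Section~\ref{sec:stars}. The \emph{spread} of a random variable is the difference between its largest and smallest value.

\begin{theorem}\label{thm:greedy}
For a star instance with $m$ arcs, one can find in time $O(m^2)$ a selection with $|D_j|\le\dmax/2$ for all $j$.
\end{theorem}

\begin{theorem}\label{thm:random}
For a star instance with $m$ arcs, one can find in time $O(m^2)$ a probability distribution on at most $m-|T|+1$ selections $z$ such that $\mathbb{E}[z]=y$ and every $D_j$ has spread at most $\dmax$.
\end{theorem}

\subsection{Bounding the width suffices}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cost}]
Apply Theorem~\ref{thm:star}. A selection $z$ in $H$ gives an unsplittable flow $\cP$ in $G$, consisting of the paths $Q_e$ of the selected arcs, and $\flow_\cP=\Lambda z$. For every $a\in A$, Theorem~\ref{thm:star} and Observation~\ref{obs:prefix} yield
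\begin{equation}\label{eq:chain}
|x(a)-\flow_\cP(a)|\le\width\bigl(\Lambda(y-z)\bigr)\le\width(y-z)=\max_jD_j-\min_jD_j.
\end{equation}
For the selection of Theorem~\ref{thm:greedy}, the right-hand side is at most $\dmax$. This proves Theorem~\ref{thm:main}.

Now let $z$ be distributed as in Theorem~\ref{thm:random}. Each $D_j$ has mean zero and spread at most $\dmax$, so $|D_j|\le\dmax$ in every outcome. Thus, the right-hand side of~\eqref{eq:chain} is always at most $2\dmax$. Since $\mathbb{E}[\flow_\cP]=\Lambda y=x$, the cheapest outcome costs at most $c^\top x$. To find it, we compute the costs of the $O(|V|)$ paths $Q_e$ and then those of the $O(|V|)$ outcomes, each in time $O(|V|)$. This proves Theorem~\ref{thm:cost}.
\end{proof}

\section{Splitting off in the plane (Proof of Theorem~\ref{thm:star})}\label{sec:split}

We first delete all arcs without flow. Suppose that some vertex $v\ne s$ has an outgoing arc. Since $x(\delta^-(v))\ge x(\delta^+(v))>0$, it also has an incoming arc. Hence, there are arcs $a=(u,v)$ and $b=(v,w)$ that are neighbors in the cyclic order at $v$. We have $u\neq w$ because $G$ is acyclic.

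Draw a new arc $e=(u,w)$ closely alongside $a$ and $b$, so that these three arcs bound a triangular face $\Delta$, and call the resulting graph $G^+$. We regard vectors on subgraphs of $G^+$ as vectors on $G^+$ by padding them with zeros. Let
\[
\tau\coloneqq\chi^a+\chi^b-\chi^e,\qquad
x'\coloneqq x-\min\{x(a),x(b)\}\cdot\tau,
\]
and obtain $G'$ from $G^+$ by deleting the arcs on which $x'$ vanishes. These are $a$, $b$, or both. We call this step \emph{splitting off} at $v$; see Figure~\ref{fig:split}. Since $\tau$ is a circulation and $e$ shortcuts a directed path, $(G',s,T,d,x')$ is again a PSSUF instance.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,thick,vx/.style={circle,draw,fill=white,inner sep=1pt,minimum size=15pt}]
\fill[blue!12] (5,0)--(6.5,1.2)--(8,0)--cycle;
\foreach \i in {0,1,2}{
  \node[vx] (u\i) at (5*\i,0) {$u$};
  \node[vx] (v\i) at (5*\i+1.5,1.2) {$v$};
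  \node[vx] (w\i) at (5*\i+3,0) {$w$};
}
\draw[->] (u0)--node[above left]{$5$}(v0);
\draw[->] (v0)--node[above right]{$3$}(w0);
\draw[->] (v0)--node[right]{$2$}(1.5,2.1);
\draw[->] (u1)--node[above left]{$a$}(v1);
\draw[->] (v1)--node[above right]{$b$}(w1);
\draw[->] (u1)--node[below]{$e$}(w1);
\draw[->] (v1)--(6.5,2.1);
\node at (6.5,0.45) {$\Delta$};
\draw[->] (u2)--node[above left]{$2$}(v2);
\draw[->] (u2)--node[below]{$3$}(w2);
\draw[->] (v2)--node[right]{$2$}(11.5,2.1);
\node at (1.5,-0.8) {$G$};
\node at (6.5,-0.8) {$G^+$};
\node at (11.5,-0.8) {$G'$};
\end{tikzpicture}
\caption{Splitting off at $v$. The numbers are the values of $x$ on the left and of $x'$ on the right.}
\label{fig:split}
\end{figure}

To return from $G'$ to $G$, we replace $e$ by $a$ and $b$. On vectors, this is the linear map
\[
\lambda g\coloneqq g+g(e)\,\tau .
\]
Note that $\lambda g$ vanishes on $e$ and that $\lambda x'=x$.

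\begin{lemma}\label{lem:split}
For every circulation $g$ in $G'$, we have $\width(\lambda g)\le\width(g)$.
\end{lemma}
\begin{proof}
Arcs of value zero do not affect the width, so we may compute both widths in $G^+$. The circulation $\tau$ has a potential that is $\pm1$ on $\Delta$ and zero elsewhere. Therefore, $g$ and $\lambda g$ have potentials $\pi$ and $\pi'$ that agree on all faces except $\Delta$. Let $F\ne\Delta$ be the face on the other side of $e$. Since $\lambda g$ vanishes on $e$, we get $\pi'(\Delta)=\pi'(F)=\pi(F)$. So every value of $\pi'$ is a value of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Go through the vertices $v\ne s$ in any order, and split off at $v$ until it has no outgoing arc. Each step lowers the degree of $v$ and does not raise the number of arcs, so there are at most $|A|$ steps per vertex. A finished vertex never regains an outgoing arc, because the tail of the new arc $e$ already had the outgoing arc $a$. In the end, every arc leaves $s$, and by flow conservation it enters a terminal. This is the star instance, and we call its flow $y$.

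Undoing the steps expands each arc $e=(s,t)$ of the star into a directed $s$-$t$ walk $Q_e$ in $G$, which is a path since $G$ is acyclic. The map $\Lambda$ is the composition of the maps $\lambda$ of the individual steps. Hence, (i) follows from $\lambda x'=x$, and (ii) follows from Lemma~\ref{lem:split}.

For the running time, store the cyclic orders as doubly linked lists. When we start on $v$, we list its neighboring pairs of an incoming and an outgoing arc. Deleting an arc changes only a constant number of these pairs, so each step takes constant time. Each new arc keeps pointers to the two arcs it stands for, from which $Q_e$ can be read off in time $O(|Q_e|)$. The total time is $O(|V|\cdot|A|)=O(|V|^2)$.
\end{proof}

\section{Prefix discrepancy on stars}\label{sec:stars}

Both theorems are proved by removing an innermost terminal and putting it back.

\begin{lemma}\label{lem:block}
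In a star instance, there is a terminal whose arcs have consecutive numbers.
\end{lemma}
\begin{proof}
Choose a terminal $t$ whose first arc $e_i$ and last arc $e_j$ minimize $j-i$. Suppose that another terminal $t'$ has an arc with a number between $i$ and $j$. The simple closed curve formed by $e_i$ and $e_j$ separates the arcs to other terminals that are numbered between $i$ and $j$ from the remaining ones. All arcs of $t'$ lie on the same side of this curve as $t'$ itself. So all of them are numbered strictly between $i$ and $j$, contradicting the choice of $t$.
\end{proof}

We use induction on $|T|$, keeping $\dmax$ fixed as an upper bound on the demands. If no terminal is left, the empty selection does the job, as the only prefix discrepancy is $D_0=0$. Otherwise, let $t$ be as in Lemma~\ref{lem:block}, with arcs $e_{r+1},\dots,e_{r+k}$, and put
\[
Y_j\coloneqq y(e_{r+1})+\dots+y(e_{r+j}),\qquad\text{so that}\qquad 0=Y_0<Y_1<\dots<Y_k=d_t.
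\]
Deleting $t$ and its arcs leaves a smaller star instance, whose arcs we keep in the same order. Take a selection for it, let $p$ be its prefix discrepancy after the first $r$ arcs, and extend it by choosing $e_{r+i}$ for $t$. The errors on the arcs of $t$ sum to zero. Hence, the old prefix discrepancies are unchanged, and the only new ones are
\begin{equation}\label{eq:new}
D_{r+j}=p+Y_j-d_t\cdot\one[i\le j]\qquad(1\le j<k).
\end{equation}
It remains to choose $i$.

\subsection{The case without costs (Proof of Theorem~\ref{thm:greedy})}

Take the selection given by induction, so that $|p|\le\dmax/2$. Let $i\in\{1,\dots,k\}$ be the smallest index with $p+Y_i>\dmax/2$, and let $i=k$ if there is none. By~\eqref{eq:new},
\begin{align*}
-\dmax/2\le p\le D_{r+j}&\le\dmax/2&&\text{if }j<i,\\
-\dmax/2\le\dmax/2-d_t<D_{r+j}&\le p\le\dmax/2&&\text{if }i\le j<k.
\end{align*}
Finding $t$, $p$, and $i$ takes time $O(m)$, which gives $O(m^2)$ in total.\qed

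\subsection{The case with costs (Proof of Theorem~\ref{thm:random})}\label{sec:with-costs}

Take the distribution given by induction, so that $p$ is a random variable of spread at most $\dmax$. Lay out its outcomes as consecutive subintervals of $(0,1]$, with lengths equal to their probabilities, \emph{in order of non-increasing $p$}. For a uniformly random $\omega\in(0,1]$, take the outcome at $\omega$ and extend it by the arc $e_{r+i}$ with $Y_{i-1}<\omega d_t\le Y_i$.

The old terminals keep their joint distribution, and $e_{r+i}$ is chosen with probability $y(e_{r+i})/d_t$. Hence $\mathbb{E}[z]=y$. The $k-1$ cut points $Y_j/d_t$ create at most $k-1$ additional outcomes, which gives the bound $m-|T|+1$. Finally, for $\omega<\omega'$ and $1\le j<k$, equation~\eqref{eq:new} gives
\[
D_{r+j}(\omega)-D_{r+j}(\omega')=\bigl(p(\omega)-p(\omega')\bigr)-d_t\cdot\one[\omega d_t\le Y_j<\omega'd_t].
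\]
This is the difference of two numbers in $[0,\dmax]$. So $D_{r+j}$ has spread at most $\dmax$, which completes the induction.

For the running time, we keep for each prefix a linked list of the outcomes, sorted by the discrepancy of that prefix. Cutting an outcome in two takes time $O(m)$, including placing the copy next to the original in every list, and there are at most $m$ cuts overall. A new discrepancy $D_{r+j}$ is non-increasing in $\omega$ on either side of $Y_j/d_t$, so its list is obtained by one merge in time $O(m)$. The remaining work is $O(m)$ per terminal. The total is $O(m^2)$.\qed

\section{Concluding remarks}\label{sec:conclusions}

The proofs never use that the data are rational, so the existence statements hold verbatim for real inputs. For rational inputs, all numbers have polynomial length. Indeed, flow values and discrepancies are integer combinations of the entries of $x$ and $d$, bounded in absolute value by the total demand, and probabilities are integer combinations of the ratios $y(e)/d_t$ for arcs $e=(s,t)$ of the star.

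The argument also gives somewhat more than was stated. Since it bounds the width, it bounds the net error across every path of the dual graph, and not just on single arcs. Moreover, the costs enter only in the very last step. Before that, we have written $x$ explicitly as a convex combination of at most $|A|$ unsplittable flows, each within $2\dmax$ of $x$ on every arc.

By~\cite{BLRT26}, Theorem~\ref{thm:main} does not extend to all acyclic graphs. Rybin's counterexample is planar (see~\cite{Afr26}), so the factor $2$ in Theorem~\ref{thm:cost} cannot be lowered to $1$. We do not know the best factor.

\end{document}
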